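\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\CE}{\mathcal E}
\newcommand{\CH}{\mathcal H}
\newcommand{\CW}{\mathcal W}
\newcommand{\CT}{\mathcal T}
\newcommand{\CD}{\mathcal D}
\newcommand{\CG}{\mathcal G}
\newcommand{\CM}{\mathcal M}
\newcommand{\vr}{\varrho}
\newcommand{\ep}{\varepsilon}
\newcommand{\de}{\partial}
\newcommand{\bA}{\mathbf A}
\newcommand{\bb}{\mathbf b}
\newcommand{\bk}{\mathbf k}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\avg}{avg}

\title{Well-Posedness for the Compressible Two-Fluid System\\ with Discontinuous Data}
\author{Claude}
\date{Autonomous unpublished manuscript}

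\begin{document}
\maketitle

\begin{abstract}
We consider the viscous two-fluid system with one velocity and algebraic pressure closure in a bounded three-dimensional domain with no-slip walls. The partial densities are merely bounded and measurable inside the domain. At the wall they must agree, in a weighted $L_q$ sense, with functions of class $W^1_q$, $q>3$. We prove local existence and uniqueness for such data. If the initial velocity and the pressure fluctuation are small in $L_2$, the solution is global and tends to an equilibrium, with exponential decay of velocity and pressure. The volume fraction is not subject to any smallness condition. The restriction $q>3$ is optimal: for some continuous $W^1_3$ densities, arbitrarily close to a constant state, there is no solution in our class on any time interval.
\end{abstract}

\section{Introduction}

Two viscous compressible fluids fill a bounded $C^2$ domain $\Omega\subset\R^3$ and move with a common velocity $u$; see \cite{BDGGH} for the origin of the model. Let $\alpha\in[0,1]$ be the volume fraction of the first fluid and $\vr^\pm$ the two densities. The algebraic closure requires $p=(\vr^+)^{\gamma^+}=(\vr^-)^{\gamma^-}$, where $\gamma^\pm>1$. In terms of $R=\alpha\vr^+$, $Q=(1-\alpha)\vr^-$ and $\vr=R+Q$ the equations are
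\begin{equation}\label{S}
\begin{aligned}
&\de_tR+\Div(Ru)=0,\qquad \de_tQ+\Div(Qu)=0,\\
&\de_t(\vr u)+\Div(\vr u\otimes u)-Lu+\nabla p=0,\\
&Rp^{-1/\gamma^+}+Qp^{-1/\gamma^-}=1,\\
&u|_{\de\Omega}=0,\qquad (R,Q,u)|_{t=0}=(R_0,Q_0,u_0).
\end{aligned}
\end{equation}
Here $L=\mu\Delta+(\mu+\nu)\nabla\Div$ with $\mu>0$, $\nu\ge0$. The third line defines a function $p=P(R,Q)$, smooth for $R,Q\ge0$, $R+Q>0$. Every state with $u=0$ and constant pressure is an equilibrium, whatever its volume fraction. We denote by $p_*$ the value of $P$ at the mean values of $R_0$ and $Q_0$.

\subsection{Notation}
We write $\|\cdot\|_r$ for the norm of $L_r(\Omega)$ and $L_s(X)$ for $L_s(0,T;X)$. We set
\begin{gather*}
d(x)=\operatorname{dist}(x,\de\Omega),\qquad D_t=\de_t+u\cdot\nabla,\qquad \dot u=D_tu,\\
\lambda=2\mu+\nu,\qquad \chi(t)=\min\{t,1\},\qquad \ell(z)=z\log(e+1/z).
\end{gather*}
The letters $c,\beta,\theta$ denote small positive constants and $C$ a large one. They may change from line to line. For $1<r<\infty$ we define the space $\CE_r=W^1_r+dL_r$ by the norm
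\[
\|f\|_{\CE_r}=\inf\big\{\|f_1\|_{W^1_r}+\|f_2/d\|_r:\ f=f_1+f_2\big\}.
\]
It contains every bounded measurable function that is of class $W^1_r$ near $\de\Omega$. It also contains $\mathbf 1_D$ whenever $\int_Dd^{-r}dx<\infty$.

\begin{df}\label{def}
A \emph{solution} on $[0,T]$ is a triple $(R,Q,u)$ that satisfies \eqref{S} in the sense of distributions, with $0\le R,Q\in C([0,T];L_2)$, with $\vr$ and $1/\vr$ bounded, and with
\[
u\in L_\infty(H^1_0)\cap H^1(0,T;L_2),\qquad \dot u\in L_2(L_2),\qquad \sqrt t\,\dot u\in L_2(H^1_0).
\]
It is an \emph{$\CE_q$-solution} if also $R,Q\in L_\infty(\CE_q)$.
\end{df}

\subsection{Main results}
Fix $3<q<6$ and an arbitrary $M\ge1$. The bound $q<6$ is no restriction, since $\CE_q$ decreases with $q$. We assume that
\begin{equation}\label{data}
R_0,Q_0\ge0,\qquad M^{-1}\le R_0+Q_0\le M,\qquad \|R_0\|_{\CE_q}+\|Q_0\|_{\CE_q}+\|u_0\|_{H^1_0}\le M .
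\end{equation}
Dependence of constants on $\Omega,q,\mu,\nu,\gamma^\pm$ is not indicated.

\begin{thm}\label{t:local}
There is $T=T(M)>0$ such that for all data satisfying \eqref{data} the problem \eqref{S} has an $\CE_q$-solution on $[0,T]$. Two $\CE_q$-solutions with the same data coincide as long as both exist.
\end{thm}

\begin{thm}\label{t:global}
There are $\ep,\beta,C>0$, depending on $M$, with the following property. If \eqref{data} holds and
\[
E_0:=\|u_0\|_2^2+\|P(R_0,Q_0)-p_*\|_2^2\le\ep,
\]
then the solution is global, $C^{-1}\le\vr\le C$, $\|R\|_{\CE_q}+\|Q\|_{\CE_q}\le C$, and
\[
\|u\|_2+\|p-p_*\|_2\le CE_0^{1/2}e^{-\beta t},\qquad
\|u\|_{H^1}+\|p-p_*\|_\infty+\|p-p_*\|_{\CE_q}\le Ce^{-\beta t}.
\]
The flow $X(t,\cdot)$ of $u$ converges uniformly and exponentially to a homeomorphism $X_\infty$ of $\overline\Omega$. The pair $(R,Q)$ converges in every $L_r$, $r<\infty$, to an equilibrium with pressure $p_*$. If $\alpha|_{t=0}=\mathbf 1_D$, then $\alpha(t)=\mathbf 1_{X(t,D)}$ and the limiting volume fraction is $\mathbf 1_{X_\infty(D)}$.
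\end{thm}

For regular data we obtain maximal regularity with no further smallness.

\begin{thm}\label{t:reg}
Assume in addition that $R_0,Q_0\in W^1_m$ and $u_0\in B^{2-2/s}_{m,s}$, where $q\le m<\infty$ and $2\le s<\infty$. Then, on the interval $I=(0,T)$ of Theorem \ref{t:local} or $I=(0,\infty)$ of Theorem \ref{t:global}, and for some $\beta>0$,
\begin{equation}\label{reg}
\sup_I\big(\|R,Q\|_{W^1_m}+e^{\beta t}\|\nabla p\|_m\big)
+\|e^{\beta t}(u_t,\nabla^2u)\|_{L_s(I;L_m)}+\int_I\|\nabla u\|_\infty dt<\infty .
\end{equation}
\end{thm}

It is natural to ask whether Theorems \ref{t:local} and \ref{t:global} hold for all bounded densities, or at least for $q=3$. They do not.

\begin{thm}\label{t:non}
Let $\Omega$ be smooth and coincide with $\{x_3>0\}$ in the ball $B(0,2)$. Let $R_*,Q_*\ge0$ be constants with $R_*+Q_*>0$, let $\ep>0$, and put
\[
(R_0,Q_0)=e^{\sigma_0}(R_*,Q_*),\qquad \sigma_0(x)=\ep\,\frac{x_3^2}{|x|^2}\,\Big(\log\Big(e+\frac1{|x|}\Big)\Big)^{-2/5}.
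\]
Then $R_0,Q_0\in W^1_3\cap C(\overline\Omega)$, but for no $u_0\in H^1_0$ and no $T>0$ does \eqref{S} have a solution on $[0,T]$ in the sense of Definition \ref{def}.
\end{thm}

\subsection{Discussion}
Global weak solutions were constructed in \cite{BMZ} in the Stokes regime and in \cite{NP,Wen} for the full system. Weak--strong uniqueness is proved in \cite{LLPZ}, and the one-dimensional problem is treated in \cite{LSZ}. Our starting point is the work of Piasecki and Zatorska \cite{PZ}. They obtain local solutions for $R_0,Q_0\in W^1_m$ and $u_0\in B^{2-2/s}_{m,s}$ with $2/s+3/m<1$, and global ones when the data are close in these norms to a constant state with $R_*,Q_*>0$. Theorems \ref{t:local}--\ref{t:reg} remove the interior regularity, the closeness to constants and the condition $2/s+3/m<1$, and they ask for smallness in $L_2$ only. The arXiv version of \cite[Theorem 1.2]{PZ} also asserts decay of $\nabla R$ and $\nabla Q$. Nonconstant equilibria show that this must be replaced by decay of $\nabla p$, as in \eqref{reg}.

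Vasseur and Zatorska \cite{VZ} recently proved that every measurable equilibrium is stable, on finite time intervals, among weak solutions with $\gamma^\pm\ge9/5$. For equilibria in $\CE_q$ and the perturbations allowed by \eqref{data}, we add uniqueness, pointwise bounds and convergence as $t\to\infty$, for all $\gamma^\pm>1$. Like them, we use a transported label for the composition.

For a single fluid, small-energy solutions with discontinuous density go back to Hoff \cite{H95}, whose estimates for $\dot u$ we use. With no-slip walls, Perepelitsa \cite{Pe} constructed such solutions in a half-space under a H\"older condition at the boundary, which is the closest precedent for $\CE_q$. Fan and Li \cite{FL} treated classical solutions in bounded domains, and \cite{HXY} treats weak solutions in a disc. Uniqueness for rough densities is studied in \cite{H06,DFP}. For general bounded densities and nonlinear pressure it was recently obtained on $\mathbb T^2$ by Pescatore and Violini \cite{PV}, and in $\R^3$ in \cite{R3}. Our proof uses duality, as in \cite{H06}, and splits the pressure difference into compression and displacement, as in \cite{PV}. The wall requires a new dual problem and a new norm for the compression. Wang \cite{Wa} showed in a disc that a density jump meeting the wall transversally excludes a velocity that is Lipschitz with integrable norm in time. Theorem \ref{t:non} concerns continuous densities and solutions that need not be Lipschitz. Its proof uses an expansion of the velocity at a boundary point in the spirit of \cite{KS}.

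The main obstacle is that the effective viscous flux has a harmonic part, generated by the pressure at the wall, which is not controlled by $\|p\|_\infty$. We show that this part obeys its own damped equation in $W^1_q$, up to terms of lower order (Proposition \ref{p:wall}). This rests on an identity of Crouzeix \cite{Cr} for the Cosserat problem.

We do not treat vacuum or unbounded domains; the local theorem of \cite{PZ} does cover the latter. We also leave open whether the wall condition can be dropped for the volume fraction alone when the initial pressure is regular. The results that we quote are collected as (A1)--(A5) in the Appendix.

\section{Lagrangian coordinates}

\subsection{New unknowns}
Define $\sigma\in\R$ and $a\in[0,1]$ by
\begin{equation}\label{unk}
R=p_*^{1/\gamma^+}a\,e^\sigma,\qquad Q=p_*^{1/\gamma^-}(1-a)\,e^\sigma .
\end{equation}
Then $e^\sigma$ is a linear combination of $R$ and $Q$. It therefore solves the continuity equation, and it has mean value $1$ by the choice of $p_*$. The closure reads $a(p/p_*)^{-1/\gamma^+}+(1-a)(p/p_*)^{-1/\gamma^-}=e^{-\sigma}$. Hence
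\[
\pi:=p-p_*=\Pi(\sigma,a)=k(\sigma,a)\,\sigma
\]
with smooth $\Pi,k$ satisfying $\de_\sigma\Pi>0$ and $k>0$. The system becomes
\[
D_t\sigma=-\Div u,\qquad D_ta=0,\qquad \vr\dot u=Lu-\nabla\pi .
\]

\subsection{The space $\CE_r$}
By Hardy's inequality and its converse, $W^1_r\cap dL_r$ is the space of $W^1_r$ functions with zero trace. So for $f=f_1+f_2\in\CE_r$ the trace of $f_1$ depends only on $f$. Let $f^\sharp$ be its harmonic extension and $f^\flat=f-f^\sharp$. Then
\[
\|f\|_{\CE_r}\simeq\|f^\sharp\|_{W^1_r}+\|f^\flat/d\|_r .
\]
If $f\le b$ for a constant $b$, then $(f_1-b)_+\le|f_2|$ has zero trace, so $f^\sharp\le b$. The same holds for lower bounds. We also put
\[
[f]_r=\sup_{x\in\Omega}\big(\avg_{B(x,d(x)/2)}|f|^r\big)^{1/r},
\]
where $\avg$ denotes the mean value.

\begin{lem}\label{l:E}
Let $1<r\le m<\infty$ and $m>3$.
\begin{itemize}
\item[(i)] $\|\Phi(f)\|_{\CE_r}\le C(1+\|f\|_{\CE_r})$ for Lipschitz $\Phi$ and vector valued $f$. Moreover $\|gf\|_{\CE_r}\le C(\|g\|_\infty+\|g\|_{\CE_m})\|f\|_{\CE_r}$.
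\item[(ii)] $\|f^\sharp\|_\infty+[f^\flat]_m\le C\|f\|_{\CE_m}$.
\item[(iii)] If $r<m$, then $\|f\|_{\CE_r}\le C\|f\|_r^\theta\|f\|_{\CE_m}^{1-\theta}$.
\end{itemize}
\end{lem}
\begin{proof}
For (i), write $\Phi(f)=\Phi(f^\sharp)+O(|f^\flat|)$ and $gf=g^\sharp f^\sharp+g^\flat f^\sharp+gf^\flat$, and use the Sobolev embedding. For (ii), use $W^1_m\subset L_\infty$ and $\avg_{B(x,d/2)}|f^\flat|^m\le Cd^{m-3}\|f^\flat/d\|_m^m$. For (iii), let $0<\delta\le1$ and $\zeta=\min\{1,(2-d/\delta)_+\}$, and split $f=\zeta f^\sharp+(\zeta f^\flat+(1-\zeta)f)$. H\"older's inequality on $\{d<2\delta\}$ and $|f^\sharp\nabla\zeta|\le|f|/\delta+2|f^\flat|/d$ give
\[
\|f\|_{\CE_r}\le C\delta^{1/r-1/m}\|f\|_{\CE_m}+C\delta^{-1}\|f\|_r .
\]
It remains to optimize in $\delta$.
\end{proof}

\subsection{The effective viscous flux}
Let $L^{-1}$ be the inverse of $L$ with zero Dirichlet data. Put
\[
\CW f=L^{-1}\nabla f,\qquad \CT f=\Div\CW f,\qquad \CH f=f-\lambda\CT f .
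\]
Since $\Div L=\lambda\Delta\Div$, the function $\CH f$ is harmonic.

\begin{lem}\label{l:ell}
Let $2\le r<\infty$. Whenever the argument of $\CH$ lies in $L_r$,
\begin{equation}\label{H}
\|\CH f\|_{W^1_r}\le C\|f\|_{\CE_r},\quad
\|\CH(fg)\|_{W^1_r}\le C\|f/d\|_r[g]_r,\quad
\|\CH\Div G\|_{W^1_r}\le C\|G/d^2\|_r .
\end{equation}
If $r>3$, then
\begin{equation}\label{W}
\|\CW f/d\|_\infty\le C\|f\|_{\CE_r},\qquad
|\CW f(x)-\CW f(y)|\le C(\|f\|_{\CE_r}+\|f\|_\infty)\,\ell(|x-y|).
\end{equation}
\end{lem}
\begin{proof}
Cover $\Omega$ by Whitney balls $B_j=B(x_j,r_j)$, $r_j=d(x_j)/8$, such that the balls $4B_j$ have bounded overlap. Take a subordinate partition of unity $\zeta_j$ with $|\nabla\zeta_j|\le C/r_j$. Let $\eta_j$ be a radial mollifier of radius $r_j$, and let $\Gamma$ be the fundamental solution of $\Delta$. By the mean value property $\Gamma_j=\Gamma-\Gamma*\eta_j$ is supported in $|x|\le r_j$, and $|\nabla\Gamma_j|\le C|x|^{-2}$. For $f\in L_r$ set
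\[
\CM f=\sum_j\eta_j*(\zeta_jf),\qquad \psi_f=\sum_j\Gamma_j*(\zeta_jf).
\]
The $j$-th terms are supported in $2B_j$. By the Calder\'on--Zygmund inequality, $\nabla\psi_f$ belongs to $W^1_r$ and has zero trace. Also $\Delta\psi_f=f-\CM f$ and $L\nabla\psi_f=\lambda\nabla\Delta\psi_f$. Therefore
\[
\CW f=\CW\CM f+\lambda^{-1}\nabla\psi_f,\qquad \CH f=\CH\CM f .
\]
By (A2), $\CH$ is bounded on $W^1_r$. Furthermore
\[
\|\CM f\|_{W^1_r}^r\le C\sum_jr_j^{3-r}\big(\avg_{B_j}|f|\big)^r .
\]
H\"older's inequality now gives the second estimate in \eqref{H}, and with $g=1$ also the first. For the third, write $\zeta_j\Div G=\Div(\zeta_jG)-G\cdot\nabla\zeta_j$ and move the divergence onto $\eta_j$.

For \eqref{W}, write $\CW f=\CW(f^\sharp+\CM f^\flat)+\lambda^{-1}\nabla\psi_{f^\flat}$. The first term is bounded in $W^2_r\subset C^1(\overline\Omega)$ and vanishes on $\de\Omega$. For the second, H\"older's inequality gives $|\nabla\psi_{f^\flat}|\le Cd\,[f^\flat]_r$. Each of its summands is log-Lipschitz with constant $C\|f^\flat\|_\infty$, and only boundedly many are nonzero at a given point.
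\end{proof}

The next lemma identifies the top order parts of $\CT$ and $\CH$.

\begin{lem}\label{l:key}
Let $3<r\le m<\infty$. For harmonic $h\in W^1_m$, and for bounded $g\in\CE_m$ and $f\in\CE_r$,
\begin{align}
\big\|\CT h-(3\mu+\nu)^{-1}h\big\|_{W^1_m}&\le C\|h\|_{W^1_r},\label{cos}\\
\|\CH(gf)-g^\sharp\CH f\|_{W^1_m}&\le C\|g\|_{\CE_m}\big([f]_m+\|f\|_{\CE_r}\big).\label{com}
\end{align}
\end{lem}
\begin{proof}
For \eqref{cos} we adapt \cite{Cr}. Let $w=\CW h$ and $H=h-(\mu+\nu)\Div w$. Then $H$ is harmonic and $\mu\Delta w=\nabla H$. Let $-\Delta\psi=1$ with $\psi|_{\de\Omega}=0$. Then $\psi\in W^2_m$, and $|\nabla\psi|\ge c$ on $\de\Omega$ by Hopf's lemma. The function $z=\psi H-2\mu\nabla\psi\cdot w$ vanishes on $\de\Omega$ and satisfies
\[
\Delta z=-H-4\mu\nabla^2\psi:\nabla w .
\]
Hence $\|z\|_{W^2_m}\le C(\|H\|_\infty+\|\nabla w\|_\infty)\le C\|h\|_{W^1_r}$. The terms $\psi\nabla H$ and $\nabla^2\psi\,w$ of $\nabla z$ lie in $dL_m$, so they do not contribute to its trace. The tangential derivatives of $w$ vanish on $\de\Omega$. Thus
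\[
\nabla\psi\cdot\nabla z=|\nabla\psi|^2(H-2\mu\Div w)=|\nabla\psi|^2\big(h-(3\mu+\nu)\CT h\big)\quad\text{on }\de\Omega .
\]
Since $W^1_m$ is an algebra and $h-(3\mu+\nu)\CT h$ is harmonic, \eqref{cos} follows.

In \eqref{com}, the term $\CH(g^\flat f)$ is covered by \eqref{H}. Let $b=g^\sharp$ and $w=\CW f$. Then $L(bw)=\nabla(bf)+\rho$, where $|\rho|\le C|\nabla b|(|f|+|\nabla w|)+C|\nabla^2b||w|$. Consequently
\[
\CH(bf)-b\CH f=\lambda\Div L^{-1}\rho-\lambda\nabla b\cdot w .
\]
The interior estimates for $L$ and for harmonic functions give
\[
\avg_{B_j}|\nabla w|^m\le C\big([f]_m+\|w/d\|_\infty\big)^m,\qquad
\sup_{B_j}\big(|\nabla b|+d|\nabla^2b|\big)^m\le C\avg_{4B_j}|\nabla b|^m .
\]
Summing over $j$, we get $\|\rho\|_m+\|\nabla b\cdot w\|_{W^1_m}\le C\|\nabla b\|_m([f]_m+\|w/d\|_\infty)$. We conclude by \eqref{W}.
\end{proof}

As in \cite{SWZ}, we split the velocity of a solution as
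\[
u=w+v,\qquad w=\CW\pi,\qquad v=L^{-1}(\vr\dot u).
\]
The effective viscous flux $F=\lambda\Div u-\pi=\lambda\Div v-\CH\pi$ satisfies
\begin{equation}\label{F}
\lambda D_t\sigma+k\sigma=-F,\qquad
\|F\|_{W^1_r}+\|u/d\|_\infty\le C\big(\|\pi\|_{\CE_r}+\|\dot u\|_r\big)\quad(r>3).
\end{equation}

\subsection{The flow}
Put $\vartheta=3/2-3/q<1$. From $\|\dot u\|_q\le C\|\dot u\|_2^{1-\vartheta}\|\nabla\dot u\|_2^\vartheta$ we get
\begin{equation}\label{int}
\int_0^T\chi^\vartheta\|\dot u\|_q^2dt\le C\int_0^T\big(\|\dot u\|_2^2+\chi\|\nabla\dot u\|_2^2\big)dt .
\end{equation}
For an $\CE_q$-solution let $\phi=C(\|\pi\|_{\CE_q}+\|\pi\|_\infty+\|\dot u\|_q)$. By \eqref{int}, $\phi\log(e+1/t)$ is integrable on $(0,T)$. By \eqref{W}, $|u|\le\phi\,d$ and $|u(x)-u(y)|\le\phi\,\ell(|x-y|)$. So (A4) provides a flow $X(t,y)$. With $\Sigma=\sigma\circ X$ and $J=e^{\sigma_0-\Sigma}$ we have
\begin{equation}\label{lag}
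a\circ X=a_0,\qquad \lambda\de_t\Sigma=-\Pi(\Sigma,a_0)-F\circ X,\qquad \int f\,dx=\int(f\circ X)J\,dy .
\end{equation}
Moreover $d\circ X\simeq d$, and $f^\sharp\circ X-f^\sharp=\int_0^t(u\cdot\nabla f^\sharp)\circ X\,d\tau$. The same argument applies backward in time. Hence, for $1<r<\infty$,
\begin{equation}\label{comp}
\|f\circ X\|_{\CE_r}\simeq\|f\|_{\CE_r},
\end{equation}
with constants depending only on $\sup|\sigma|$ and $\int_0^T\|u/d\|_\infty dt$.

\section{Local well-posedness}

We call the solutions provided by (A1) \emph{strong}. They will serve as approximations. In Sections \ref{s:en}--\ref{s:mr} we consider a strong solution on $[0,T]$ whose data satisfy \eqref{data}. We choose $M_1=M_1(M)$ with $|\sigma_0|\le M_1-1$ and assume that
\begin{equation}\label{B}
|\sigma|\le M_1,\qquad \int_0^T\|u/d\|_\infty dt\le M_1 .
\end{equation}
The constants do not depend on $T$.

\subsection{Energy estimates}\label{s:en}
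Let $\CD(\varphi)=\int\mu|\nabla\varphi|^2+(\mu+\nu)|\Div\varphi|^2$. Take $\varphi\in H^1(L_2)\cap L_2(H^2\cap H^1_0)$ and $G\in L_2(H^1)\cap H^1(L_2)$. Integration by parts gives
\begin{multline}\label{id}
\int(L\varphi-\nabla G)\cdot D_t\varphi=-\frac{d}{dt}\Big(\frac12\CD(\varphi)-\int G\Div\varphi\Big)-\int D_tG\,\Div\varphi\\
+O\Big(\int|\nabla u||\nabla\varphi|(|\nabla\varphi|+|G|)\Big).
\end{multline}

\begin{lem}\label{l:en}
There are functionals $E\simeq\|u\|_2^2+\|\sigma\|_2^2$, $Y\simeq\|\nabla u\|_2^2+\|\sigma\|_2^2$ and $A\simeq\|\dot u\|_2^2$ such that
\begin{align}
E'+cY&\le0,\label{e1}\\
Y'+cA&\le CY(1+Y^2),\label{e2}\\
A'+c\|\nabla\dot u\|_2^2&\le CY+C(Y+A)A.\label{e3}
\end{align}
\end{lem}
\begin{proof}
Let $U=e^\sigma\int_0^\sigma e^{-\tau}\Pi(\tau,a)d\tau\simeq\sigma^2$. Then $\de_tU+\Div(Uu)=-\pi\Div u$, so
\[
\frac d{dt}\int\Big(\frac12\vr|u|^2+U\Big)+\CD(u)=0 .
\]
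Let $B=\mathcal B(e^\sigma-1)$, with $\mathcal B$ from (A5). Then $\|B\|_{H^1}\le C\|\sigma\|_2\le C$ and $\|\de_tB\|_2\le C\|u\|_2$. Testing the momentum equation with $B$ gives $c\|\sigma\|_2^2\le\frac d{dt}\int\vr u\cdot B+C\|\nabla u\|_2^2$. So \eqref{e1} holds for $E=\int(\frac12\vr|u|^2+U-\delta\vr u\cdot B)$ with small $\delta$.

Put $A=\int\vr|\dot u|^2$ and $Y=\frac12\CD(u)-\int\pi\Div u+\Lambda E$ with large $\Lambda$. The splitting $u=w+v$, (A2) and interpolation give
\begin{equation}\label{gn}
\|\nabla u\|_3^3\le CY+CY^{3/4}A^{3/4},\qquad \|\nabla u\|_4^4\le CY+CY^{1/2}A^{3/2}.
\end{equation}
Apply \eqref{id} with $\varphi=u$, $G=\pi$, and note that $|D_t\pi|\le C|\nabla u|$. This yields $Y'+A\le CY+C\|\nabla u\|_3^3$, and \eqref{e2} follows.

In Lagrangian coordinates, $V=u\circ X$ satisfies
\[
\int\vr_0V_t\cdot\varphi+\int(\mathbb A\nabla V-\mathbf f):\nabla\varphi=0\qquad(\varphi\in H^1_0).
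\]
The coercive tensor $\mathbb A$ and the matrix $\mathbf f$ are smooth functions of $\nabla X$ and $\pi\circ X$. They are Lipschitz in time, because $\nabla u$ is bounded. Difference quotients in time therefore give $V_t\in L_2(H^1_0)$ away from $t=0$, and they justify testing the differentiated equation with $V_t$. In Eulerian variables the result is
\[
\tfrac12A'+\CD(\dot u)\le C\int|\nabla\dot u|\,(|\nabla u|^2+|\nabla u|).
\]
With \eqref{gn} this proves \eqref{e3}.
\end{proof}

Suppose that $Y\le C$ on $[0,T]$. Then \eqref{e1} and \eqref{e2} bound $\int(Y+A)$. Multiplying \eqref{e3} by $\chi$ and using Gronwall's lemma and \eqref{int}, we obtain
\begin{equation}\label{hoff}
\sup_{[0,T]}\chi A+\int_0^T\big(Y+A+\chi\|\nabla\dot u\|_2^2\big)dt\le C,\qquad
\int_0^t\|\dot u\|_q\,d\tau\le Ct^\theta\quad(t\le\min\{1,T\}).
\end{equation}

\subsection{Estimate at the wall}
\begin{prop}\label{p:wall}
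Let $3<r\le m<\infty$, where $m$ does not exceed the exponent of the strong solution. Put
\[
\omega=[\sigma]_m+\|\sigma\|_{\CE_r}+\|\pi\|_{\CE_r}+\|\dot u\|_r .
\]
There is a functional $Z\simeq\|\sigma\|_{\CE_m}$ such that
\begin{equation}\label{Z}
Z'+cZ\le C\omega\,\big(1+\|a_0\|_{\CE_m}+Z\big)+C\|\dot u\|_m .
\end{equation}
\end{prop}
\begin{proof}
Let $K=1+\|a_0\|_{\CE_m}+\|\sigma\|_{\CE_m}$ and $\Xi=\omega K+\|\dot u\|_m$. By \eqref{comp} and Lemma \ref{l:E}, $\|k\|_{\CE_m}\le CK$. Also $c\le k^\sharp\le C$. Let $g=\CH\sigma$. By \eqref{H}, \eqref{F} and Lemma \ref{l:E},
\[
\|u/d\|_\infty+[\Div u]_m+\|g\|_\infty+\|\sigma^\sharp\|_\infty+\|\CH\pi\|_{W^1_r}\le C\omega .
\]

\emph{The harmonic part.} We have $\de_tg=-\CH(u\cdot\nabla\sigma)-\CH\Div u$. Write
\[
u\cdot\nabla\sigma=u\cdot\nabla\sigma^\sharp-\sigma^\flat\Div u+\Div(\sigma^\flat u).
\]
The three estimates in \eqref{H}, applied to these three terms, give $\|\CH(u\cdot\nabla\sigma)\|_{W^1_m}\le C\omega K$. Since $\CH$ commutes with $\CT$, we have $\CH\Div u=\CH\Div v+\CT\CH\pi$. We apply \eqref{cos} to $h=\CH\pi$ and \eqref{com} to $\pi=k\sigma$, and find
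\[
\Big\|\de_tg+\frac{k^\sharp g}{3\mu+\nu}\Big\|_{W^1_m}+\|F+k^\sharp g\|_{W^1_m}\le C\Xi .
\]
As $\|g\nabla k^\sharp\|_m\le C\omega K$, the quantity $Z_1=\|g\|_{W^1_m}$ satisfies
\[
Z_1'+cZ_1\le C\Xi,\qquad \|F\|_{W^1_m}\le C(Z_1+\Xi).
\]

\emph{The trace.} On $\de\Omega$ the first equation of \eqref{F} reads $\lambda\de_t\sigma+k\sigma=-F$. Let $Z_2\simeq\|\sigma^\sharp\|_{W^1_m}$ be the Slobodeckij norm of $\sigma$ in $W^{1-1/m}_m(\de\Omega)$. Subtracting the equations at two boundary points gives
\[
Z_2'+cZ_2\le C\|F\|_{W^1_m}+C\|\sigma^\sharp\|_\infty\|k\|_{\CE_m}\le C(Z_1+\Xi).
\]

\emph{The remainder.} The boundary equation also gives $\lambda\de_t\sigma^\sharp=-(\pi+F)^\sharp$. Moreover $\pi^\flat=k\sigma^\flat+k^\flat\sigma^\sharp+(k^\sharp\sigma^\sharp)^\flat$. Hence
\[
\lambda D_t\sigma^\flat+k\sigma^\flat=-F^\flat-k^\flat\sigma^\sharp-(k^\sharp\sigma^\sharp)^\flat-\lambda u\cdot\nabla\sigma^\sharp .
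\]
The right-hand side divided by $d$ is bounded in $L_m$ by $C(Z_1+Z_2+\Xi)$. We compose with $X$ and put $Z_3=\|(\sigma^\flat\circ X)/d\|_m$, which is comparable to $\|\sigma^\flat/d\|_m$ by \eqref{B}. Then $Z_3'+cZ_3\le C(Z_1+Z_2+\Xi)$.

Now $Z=\Lambda^2Z_1+\Lambda Z_2+Z_3$ satisfies \eqref{Z} if $\Lambda$ is large.
\end{proof}

\begin{cor}\label{c:boot}
Let $m=q$ and $3<r\le q$. There are $N,\eta>0$, depending only on $M$ and $r$, with the following property. If $\int_0^T(\omega+\|\dot u\|_q)dt\le\eta$, then \eqref{B} holds with $M_1-\frac12$ in place of $M_1$, and $\|\sigma\|_{\CE_q}\le N/2$.
\end{cor}
\begin{proof}
By \eqref{F}, $\|u/d\|_\infty\le C\omega$ and $\|\sigma(t)\|_\infty\le\|\sigma_0\|_\infty+C\int_0^t\omega$. For the last bound apply Gronwall's lemma to \eqref{Z}.
\end{proof}

\subsection{Maximal regularity}\label{s:mr}
\begin{lem}\label{l:reg}
Assume that a strong solution on $[0,T)$, $T\le\infty$, satisfies \eqref{B} and, for some $\beta>0$,
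\begin{equation}\label{HH}
\sup_{[0,T)}e^{\beta t}\big(\|u\|_{H^1}+\|\sigma\|_\infty+\|\sigma\|_{\CE_q}+\chi\|\dot u\|_2\big)+\int_0^Te^{\beta t}\|\dot u\|_q\,dt\le C .
\end{equation}
Let $m\ge q$ and $s\ge2$ not exceed the exponent of the solution. Then, with a smaller $\beta$, the left-hand side of \eqref{reg} on $(0,T)$ is bounded in terms of $M$, the constants in \eqref{HH}, $\|R_0,Q_0\|_{W^1_m}$ and $\|u_0\|_{B^{2-2/s}_{m,s}}$. In particular, if $T<\infty$, the strong solution extends beyond $T$.
\end{lem}
\begin{proof}
We have $|\de_a\Pi|\le C|\sigma|$ and
\begin{equation}\label{grad}
\begin{aligned}
D_t\nabla a&=-(\nabla u)^T\nabla a,\\
\lambda D_t\nabla\sigma+\de_\sigma\Pi\,\nabla\sigma&=-\de_a\Pi\,\nabla a-\nabla F-\lambda(\nabla u)^T\nabla\sigma .
\end{aligned}
\end{equation}
Let $y=e+\|\nabla\sigma\|_q+\|\nabla a\|_q$. By \eqref{HH} and Lemma \ref{l:E}, $\|\pi\|_{\CE_q}+\|\pi\|_\infty\le Ce^{-\beta t}$. Comparing $\nabla w$ with difference quotients of small step $\delta$ and using \eqref{W}, we get
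\[
\|\nabla w\|_\infty\le Ce^{-\beta t}\log(e+1/\delta)+C\delta^{1-3/q}y .
\]
Choose $\delta^{1-3/q}=ce^{-\beta t}/y$. Then \eqref{grad} and \eqref{F} give $(\log y)'\le C(\|\dot u\|_q+(1+t)e^{-\beta t})\log y$. So $y$ and $\int_0^T\|\nabla u\|_\infty$ are bounded. Thus $\vr$ is bounded in $L_\infty(W^1_q)$ and $\de_t\vr$ in $L_\infty(L_2)$, so $\vr$ is uniformly H\"older continuous in $(t,x)$.

Next, $\vr v_t-Lv=-\vr(w_t+u\cdot\nabla u)$. Here $w_t=\CW\de_t\pi$, so $\|w_t\|_\infty\le C\|\de_t\pi\|_q\le C(\|u\|_\infty+\|\nabla u\|_q)$. Also $\|w\|_{W^1_m}\le C\|\pi\|_\infty$. The Gagliardo--Nirenberg inequality gives
\[
\|v\|_\infty\|v\|_{W^1_m}\le C\|v\|_{H^1}^{2-\kappa}\|v\|_{W^2_m}^\kappa,\qquad \kappa=\frac{4m-6}{5m-6}<1 .
\]
Hence, for every $\delta>0$,
\[
\|w_t\|_m+\|u\cdot\nabla u\|_m\le\delta\|v\|_{W^2_m}+C_\delta e^{-\beta t}.
\]
We apply (A3) to $v$ on $[0,2]$, and to $\zeta(t-n)v$ on $[n,n+2]$ for $n\ge1$, where $\zeta(0)=0$ and $\zeta=1$ on $[1,2]$. For $t\ge1$ we have $\|v\|_m\le C\|\dot u\|_2\le Ce^{-\beta t}$. Absorbing the $\delta$-term and summing in $n$, we bound $e^{\beta t}(v_t,\nabla^2v)$ in $L_s(L_m)$, with a smaller $\beta$. The same bound follows for $e^{\beta t}\dot u$ and $e^{\beta t}w_t$.

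Now \eqref{Z} with $r=q$ gives $\|\sigma\|_{\CE_m}\le Ce^{-\beta t}$. Hence $e^{\beta t}\|F\|_{W^1_m}$ is integrable, by \eqref{F}. Finally \eqref{grad} gives $\|\nabla a\|_m\le C$ and $\|\nabla\sigma\|_m\le Ce^{-\beta t}$. Therefore $\|\nabla\pi\|_m+\|w\|_{W^2_m}\le Ce^{-\beta t}$, which completes the bound. When $s=m$ is the exponent of the solution, it controls up to time $T$ the norms on which the existence time in (A1) depends.
\end{proof}

\subsection{Stability estimate}
Let $\CG=\CE_2\cap L_6$. This space contains $H^1$, and $C^\infty(\overline\Omega)$ is dense in it. By Lemma \ref{l:E} and \eqref{comp}, multiplication by bounded $\CE_q$ functions and composition with $X^{\pm1}$ are bounded on $\CG$.

\begin{prop}\label{p:stab}
Let $(R_1,Q_1,u_1)$ be a strong solution and $(R_2,Q_2,u_2)$ an $\CE_q$-solution on $[0,T]$, with the same $p_*$. Write $\delta f=f_1-f_2$ and $\delta_0=\|\delta\sigma_0\|_3+\|\delta a_0\|_3+\|\delta u_0\|_2$. Then
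\[
\|\delta u\|_{L_2(L_2)}+\sup_{[0,T]}\big(\|\delta X\|_2+\|\delta\Sigma\|_{\CG^*}\big)\le C\delta_0^\theta ,
\]
where $C,\theta$ depend only on $T$ and on the norms of the two solutions in Definition \ref{def}.
\end{prop}
\begin{proof}
Put $\xi=\|\delta X\|_2$ and $S=\|\delta\Sigma\|_{\CG^*}$, and let
\[
y(t)=\|\delta u\|_{L_2(0,t;L_2)}+\sup_{\tau\le t}\big(\tau^{-1/2}\xi(\tau)+S(\tau)\big).
\]
This is finite, since $\xi(\tau)\le C\tau$. Let $\phi$ be the function of Section 2.4 for the second solution, and put $\tilde\phi=(1+\phi)\log(e+1/t)\in L_1(0,T)$.

\emph{Step 1: pressure and density.} We claim that for $g\in H^1$
\begin{equation}\label{dp}
\Big|\int\delta\pi\,g\Big|\le C(\delta_0+\xi+S)\|g\|_{H^1},\qquad
\Big|\int\delta\vr\,g\Big|\le C\delta_0\|g\|_{3/2}+C\xi\|g\|_{H^1}.
\end{equation}
By \eqref{lag}, with $\Theta_i=e^{\sigma_{i,0}-\Sigma_i}\Pi(\Sigma_i,a_{i,0})$,
\[
\int\delta\pi\,g=\int\delta\Theta\;g(X_1)+\int\Theta_2\,\big(g(X_1)-g(X_2)\big).
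\]
The last integral is at most $C\xi\|g\|_{H^1}$, by (A5). Next, $\delta\Theta=b\,\delta\Sigma+O(|\delta\sigma_0|+|\delta a_0|)$, where $b$ is a smooth function of $\Sigma_1,\Sigma_2,\sigma_{1,0},a_{1,0}$. So $b$ is bounded in $\CE_q\cap L_\infty$, and $\|b\,g(X_1)\|_\CG\le C\|g\|_{H^1}$. This proves the first bound. The second follows in the same way from $J_i\vr_i(X_i)=\vr_{i,0}$.

\emph{Step 2: the dual problem.} Fix $t\le T$. Take $\zeta\in C^\infty(\overline\Omega)$ and $f$ with $\|\zeta\|_\CG\le1$ and $\|f\|_{L_2(0,t;L_2)}\le1$. Define $G$ by $J_1G(X_1)=\zeta$. In this proof $D_t=\de_t+u_1\cdot\nabla$. Then $D_tG=-G\Div u_1$ and $\|G\|_\CG\le C$. Since the first solution is strong, the backward problem
\[
\vr_1D_t\varphi+L\varphi-\lambda\nabla G=f,\qquad \varphi|_{\de\Omega}=0,\qquad \varphi(t)=0
\]
has a solution in $H^1(L_2)\cap L_2(H^2)$. We have $\varphi=\lambda\CW G+L^{-1}(f-\vr_1D_t\varphi)$. So \eqref{H} gives
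\[
\|\nabla\varphi\|_6+\|\Div\varphi-G\|_{H^1}\le C\big(1+\|f\|_2+\|D_t\varphi\|_2\big).
\]
Multiply the equation by $D_t\varphi$ and use \eqref{id}. The error terms are at most $C\|\nabla u_1\|_3\|\nabla\varphi\|_2(1+\|\nabla\varphi\|_6)$. By the first inequality in \eqref{gn}, which holds for both solutions, $\nabla u_i$ is bounded in $L_4(L_3)$. Gronwall's lemma, backward in time, gives
\begin{equation}\label{dual}
\sup_{[0,t]}\|\nabla\varphi\|_2^2+\int_0^t\big(\|\nabla\varphi\|_6^2+\|\Div\varphi-G\|_{H^1}^2\big)d\tau\le C .
\end{equation}

\emph{Step 3: velocity and compression.} Test
\[
\vr_1D_t\delta u-L\delta u+\nabla\delta\pi=-\delta\vr\,\dot u_2-\vr_1\delta u\cdot\nabla u_2
\]
with $\varphi$ on $(0,t)$, and use $\lambda\Div\delta u=\delta F+\delta\pi$. This gives
\[
\iint(G\,\delta F-f\cdot\delta u)=\iint\delta\pi(\Div\varphi-G)+\int\vr_{1,0}\delta u_0\cdot\varphi(0)
-\iint(\delta\vr\,\dot u_2+\vr_1\delta u\cdot\nabla u_2)\cdot\varphi .
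\]
We estimate the right-hand side by \eqref{dp} and \eqref{dual}. We use $\|\dot u_2\cdot\varphi\|_{3/2}\le C\|\dot u_2\|_2$ and
\[
\xi\,\|\dot u_2\cdot\varphi\|_{H^1}\le C\xi\|\nabla\dot u_2\|_2\big(\|\varphi\|_\infty+\|\nabla\varphi\|_3\big)
\le Cy\,\big(\tau^{1/2}\|\nabla\dot u_2\|_2\big)\|\nabla\varphi\|_6^{1/2}.
\]
The result is
\[
\Big|\iint(G\,\delta F-f\cdot\delta u)\Big|\le C\delta_0+CI(t),\qquad
I(t)=\|y\|_{L_4(0,t)}+\int_0^t\|\delta u\|_2\|\nabla u_2\|_3\,d\tau .
\]
With $\zeta=0$ this bounds $\|\delta u\|_{L_2(0,t;L_2)}$. With $f=0$ it bounds the first term on the right of the following identity, which comes from \eqref{lag}:
\begin{multline*}
\lambda\int(\delta\Sigma(t)-\delta\sigma_0)\zeta=-\iint G\,\delta F-\iint\big(\Pi(\Sigma_1,a_{1,0})-\Pi(\Sigma_2,a_{2,0})\big)\zeta\\
-\iint\big(F_2(X_1)-F_2(X_2)\big)\zeta .
\end{multline*}
The second term is at most $C\delta_0+C\int_0^tS$, as in Step 1. By (A5) the third is at most $C\int_0^t\xi\|F_2\|_{W^1_3}\|\zeta\|_6\le C\int_0^t\phi\,\xi$.

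\emph{Step 4: displacement.} We have $\de_t\delta X=\delta u(X_1)+u_2(X_1)-u_2(X_2)$. The inequality $\ell(z)\le z\log(e+1/\xi)+\ell(\xi)$ gives $\|\ell(|\delta X|)\|_2\le C\ell(\xi)$. Also $\ell(\xi)\le\ell(\tau^{1/2}y)\le C\tau^{1/2}\log(e+1/\tau)\ell(y)$. Hence
\[
t^{-1/2}\xi(t)\le C\|\delta u\|_{L_2(0,t;L_2)}+C\int_0^t\tilde\phi\,\ell(y)\,d\tau .
\]
Altogether, $y(t)\le C\delta_0+CI(t)+C\int_0^t\tilde\phi\,\ell(y)$. Split the integrals in $I(t)$ at $(t-\eta)_+$ and use that $y$ is nondecreasing. This gives $I(t)\le C\eta^{1/4}y(t)+C\eta^{-1}\int_0^ty$. For small $\eta$ we obtain $y(t)\le C\delta_0+C\int_0^t\tilde\phi\,\ell(y)$, and Osgood's lemma finishes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{t:local}}\label{s:proof}
\emph{Approximation.} For $f=\sigma_0$ and $f=a_0$, approximate $f^\sharp$ in $W^1_q$ by smooth functions and $f^\flat$ in $dL_q$ by compactly supported smooth functions. Truncate the sums to $[-\|\sigma_0\|_\infty,\|\sigma_0\|_\infty]$ and to $[0,1]$, respectively. Add a constant, tending to zero, so that $e^{\sigma_0^n}$ has mean value $1$. Take $u_0^n\in C_c^\infty$ with $u_0^n\to u_0$ in $H^1_0$. The resulting data are Lipschitz, have the same $p_*$, and satisfy \eqref{data} with a larger $M$ that depends only on the original one. Their distance $\delta_0$ from the given data tends to zero. By (A1) they generate strong solutions.

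\emph{Uniform bounds.} Consider an interval $[0,T]$ on which \eqref{B} holds and $\|\sigma^n\|_{\CE_q}\le N$, with $N$ from Corollary \ref{c:boot} for $r=q$. If $T\le T(M)$ is small, \eqref{e2} bounds $Y$. Then \eqref{hoff} gives $\int_0^T(\omega+\|\dot u^n\|_q)\le CT^\theta\le\eta$, so Corollary \ref{c:boot} improves the assumed bounds. By continuity they hold on the part of $[0,T(M)]$ where the solution exists. They imply \eqref{HH}, so by Lemma \ref{l:reg} the solution exists on all of $[0,T(M)]$. The norms in Definition \ref{def} are bounded uniformly in $n$.

\emph{Convergence.} By Proposition \ref{p:stab}, $u^n$ converges in $L_2(L_2)$ and $X^n$ in $C([0,T];L_2)$. The maps $X^n$ and their inverses are uniformly H\"older continuous, so they converge uniformly. The space $\CG$ contains the compactly supported $L_6$ functions. So $\Sigma^n$ converges in $L_{6/5}$ on compact subsets of $\Omega$ and, being bounded, in $C([0,T];L_2)$. The Jacobians are bounded above and below. Approximating the limits of $\Sigma^n$ and $a_0^n$ by continuous functions, we see that $\sigma^n=\Sigma^n\circ(X^n)^{-1}$ and $a^n=a_0^n\circ(X^n)^{-1}$ converge in $C([0,T];L_2)$. We can now pass to the limit in \eqref{S}. The bounds persist by weak lower semicontinuity, so the limit is an $\CE_q$-solution.

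\emph{Uniqueness.} By Proposition \ref{p:stab}, the velocity of any $\CE_q$-solution with the given data equals $\lim u^n$ for $t\le T(M)$. The velocity determines $R$ and $Q$ through its flow. The values of an $\CE_q$-solution at all later times satisfy \eqref{data} with a common $M$, so the argument can be repeated. \qed

\section{Global well-posedness}

\subsection{Exponential decay}
\begin{lem}\label{l:dec}
Let a strong solution on $[0,T]$ satisfy \eqref{data} and \eqref{B}. If $E_0$ is small in terms of $M$, then $Y\le C$ and
\[
\sup_{[0,T]}e^{2\beta t}(E+\chi Y+\chi^2A)\le CE_0,\qquad \int_0^Te^{\beta t}\|\dot u\|_q\,dt\le CE_0^\theta .
\]
\end{lem}
\begin{proof}
Since $E\le CY$ and $E(0)\le CE_0$, \eqref{e1} gives $e^{2\beta t}E+\int_0^te^{2\beta\tau}Y\le CE_0$. By \eqref{e2}, $(\arctan Y)'\le CY$. So $Y\le C$ if $E_0$ is small, and \eqref{hoff} holds. Now multiply \eqref{e2} by $\chi e^{2\beta t}$, and then \eqref{e3} by $\chi^2e^{2\beta t}$. This gives the first assertion, together with
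\[
\int_0^Te^{2\beta t}\big(\chi A+\chi^2\|\nabla\dot u\|_2^2\big)dt\le CE_0 .
\]
For $0<t_0\le1$ we use \eqref{hoff} on $(0,t_0)$ and this bound on $(t_0,T)$. We get $\int_0^Te^{\beta t/2}\|\dot u\|_q\le Ct_0^\theta+Ct_0^{-1}E_0^{1/2}$. Take $t_0=E_0^{1/4}$ and decrease $\beta$.
\end{proof}

\subsection{Proof of Theorems \ref{t:global} and \ref{t:reg}}
Fix $r\in(3,q)$ and take $N,\eta$ from Corollary \ref{c:boot}. Consider one of the strong solutions of Section \ref{s:proof}. For large $n$ its value of $E_0$ is at most $2\ep$. Let $[0,T]$ be an interval on which \eqref{B} holds and $\|\sigma\|_{\CE_q}\le N$. By Lemma \ref{l:E},
\[
\|\pi\|_{\CE_r}\le C\|\sigma\|_{\CE_r}\le C\|\sigma\|_2^\theta,\qquad
[\sigma]_q\le M_1^{1-r/q}[\sigma]_r^{r/q}\le C\|\sigma\|_2^\theta .
\]
Thus Lemma \ref{l:dec} gives
\[
\int_0^Te^{\beta t}\big(\omega+\|\dot u\|_q\big)dt\le C\ep^\theta\le\eta
\]
if $\ep$ is small. Corollary \ref{c:boot} improves the assumed bounds, so they hold as long as the solution exists. The damping terms in \eqref{Z} and \eqref{F} then give $\|\sigma\|_{\CE_q}+\|\sigma\|_\infty\le Ce^{-\beta t}$. Hence \eqref{HH} holds, and the strong solution is global by Lemma \ref{l:reg}.

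We pass to the limit on every finite interval, as in Section \ref{s:proof}. This gives a global $\CE_q$-solution with the stated estimates and with $\int_0^\infty e^{\beta t}\phi\,dt\le C$. Therefore $\|X(t)-X_\infty\|_\infty\le Ce^{-\beta t}$ for some map $X_\infty$. By (A4), the maps $X(t)$ and their inverses are H\"older continuous uniformly in $t\ge0$, so $X_\infty$ is a homeomorphism. As in Section \ref{s:proof}, $a(t)=a_0\circ X(t)^{-1}$ converges to $a_0\circ X_\infty^{-1}$ in every $L_r$, $r<\infty$. Since $\sigma\to0$, \eqref{unk} gives the convergence of $(R,Q)$. Finally, $a=\alpha$ wherever either of them equals $0$ or $1$. This proves Theorem \ref{t:global}.

For Theorem \ref{t:reg}, choose approximate data that converge in $W^1_m\times W^1_m\times B^{2-2/s}_{m,s}$ and generate strong solutions of exponent $\max\{6,m,s\}$. They satisfy \eqref{B} and \eqref{HH} on $I$ uniformly in $n$. Lemma \ref{l:reg} then gives \eqref{reg} uniformly in $n$, and the bound passes to the limit. \qed

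\section{Nonexistence at the critical exponent}

We prove Theorem \ref{t:non}. Since $|\nabla\sigma_0|\le C|x|^{-1}(\log(e+1/|x|))^{-2/5}$, we have $\sigma_0\in W^1_3$. Suppose that a solution exists. We use \eqref{unk} with $p_*=P(R_*,Q_*)$; the mean value of $e^\sigma$ plays no role here. Let $|\sigma|\le M_1$. The function $\phi=C(1+\|\dot u\|_4)$ is integrable by \eqref{int}. By (A2), $u$ is log-Lipschitz with constant $\phi$, so (A4) applies. In particular $a$ is constant, and we write $\pi=\Pi(\sigma)$. Below, $x'=(x_1,x_2)$, and all balls and shells are intersected with $\{x_3>0\}$.

\subsection{The velocity near the origin}
Let $y^*=(y',-y_3)$ and $\kappa=(\mu+\nu)/(3\mu+\nu)$. Put
\[
\Phi(x)=\int_{|y|<1}\big(\Gamma(x-y)-\Gamma(x-y^*)\big)\pi(y)\,dy,\qquad
\Psi(x)=-2\int_{|y|<1}\de_3\Gamma(x-y^*)\pi(y)\,dy ,
\]
and $\lambda w_+=\nabla\Phi-\Psi e_3+\kappa x_3\nabla\Psi$. A direct computation gives $Lw_+=\nabla\pi$ for $|x|<1$, $w_+=0$ for $x_3=0$, and $\lambda\Div w_+=\pi-(1-\kappa)\de_3\Psi$. By boundary regularity for $w-w_+$ and the $W^2_4$ bound for $v$, the field $\tilde v=u-w_+$ satisfies $\|\tilde v\|_{C^{1,1/4}(|x|<1/2)}\le C\phi$. It vanishes for $x_3=0$.

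The kernel $\mathcal K(x,y)$ of $w_+$ vanishes for $x_3=0$ and satisfies $|\nabla_x^i\mathcal K|\le C|x-y|^{-2-i}$. Put $\bk(y)=\de_{x_3}\mathcal K(0,y)$. This field is homogeneous of degree $-3$. By symmetry, $\bk'$ is odd in $y'$. The formula for $\Div w_+$ gives
\[
\bk_3(y)=-c_0\,\frac{3y_3^2-|y|^2}{|y|^5},\qquad c_0>0 .
\]
So $\bk$ has zero integral over each half-shell. With $r_j=2^{-j}$ define
\[
\bA_j(t)=\de_3\tilde v(t,0)+\int_{r_j<|y|<1}\bk(y)\pi(t,y)\,dy\qquad(j\ge0).
\]
Let $K\ge1$ and $Kr_j\le1/4$. We claim that
\begin{equation}\label{lin}
r_j^{-1}\sup_{|x|<Kr_j}|u-x_3\bA_j|+\avg_{|x|<Kr_j}|\Div u-\bA_{j,3}|\le C_K\big(1+r_j^{1/4}\phi\big).
\end{equation}
Indeed, $\tilde v$ contributes at most $C_Kr_j^{1/4}\phi$. For $|y|>2Kr_j$ we expand $\mathcal K$ at $x=0$ and use $\int_{|y|>r_j}|y|^{-4}dy\le C/r_j$. The region $|y|<2Kr_j$ contributes at most $C_K$ to $\bA_j$ and $C_Kr_j$ to $w_+$. Its contribution to $\Div w_+$ is controlled by the Calder\'on--Zygmund inequality in $L_2$.

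\subsection{Proof of Theorem \ref{t:non}}
The flow of the linear field $x_3\bA_j$ is
\[
B_jy=(y'+y_3\bb_j,\,e^{-h_j}y_3),\qquad h_j=-\int_0^t\bA_{j,3}\,d\tau,\qquad \bb_j=\int_0^te^{-h_j}\bA_j'\,d\tau .
\]
Let $l_j=(\log(e+2^j))^{-2/5}$ and $S_n=\sum_{j<n}l_j\simeq n^{3/5}$. Fix $\Lambda>0$, put $T=\Lambda/S_n$, and let $n\to\infty$. We work on the largest interval $[0,t^*]\subset[0,T]$ on which
\begin{equation}\label{box}
|h_j|\le2M_1+1,\qquad |\bb_j|\le1\qquad\text{for all }j\le n .
\end{equation}
There $|B_j^{\pm1}|\le K_0$, with $K_0$ depending only on $M_1$. The constants $c,C$ below do not depend on $n$ or $\Lambda$. Put $K=3K_0^2$ and $\eta_j=T+r_j^{1/4}\int_0^T\phi$, so that $\max_j\eta_j\to0$.

Suppose that $Kr_j\le1/4$. We have $\de_t(B_j^{-1}X)=B_j^{-1}(u(X)-X_3\bA_j)$. By \eqref{lin} and a continuity argument, forward and backward in time,
\begin{align*}
|B_j^{-1}X(t,y)-y|&\le C\eta_jr_j\qquad(|y|\le2K_0r_j),\\
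|X(t)^{-1}(x)-B_j^{-1}x|&\le C\eta_jr_j\qquad(|x|\le r_j).
\end{align*}
Integrating the second bound in \eqref{lin} along trajectories gives
\begin{equation}\label{hj}
\avg_{|y|<2K_0r_j}|\Sigma-\sigma_0-h_j|\le C\eta_j,\qquad\text{hence}\qquad |h_j|\le2M_1+o(1).
\end{equation}
For the finitely many remaining $j$ we have $|\bA_j|\le C\phi$, so $h_j=o(1)$.

Let $\Theta(x)=x_3^2/|x|^2$. On the half-shell $\mathcal S_j=\{r_{j+1}<|x|<r_j\}$ we have $\sigma_0(B_j^{-1}x)=\ep l_j\Theta(B_j^{-1}x)+O(l_j^2)$. Since $|\nabla\sigma_0|\le C/|x|$, the preceding estimates give
\[
\avg_{\mathcal S_j}\big|\sigma(t,x)-h_j-\ep l_j\Theta(B_j^{-1}x)\big|\le C(\eta_j+l_j^2).
\]
We expand $\Pi$ at $h_j$ and use $\int_{\mathcal S_j}\bk=0$. This yields
\begin{equation}\label{rec}
\bA_{j+1}-\bA_j=\ep l_j\Pi'(h_j)\,\mathbf I(h_j,\bb_j)+O(\eta_j+l_j^2),\qquad
\mathbf I(h_j,\bb_j)=\int_{\mathcal S_0}\bk(x)\Theta(B_j^{-1}x)\,dx .
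\end{equation}
For the finitely many $j$ with $Kr_j>1/4$ this is trivially true, because then $l_j\ge c$.

The function $\mathbf I$ is smooth. If $\bb_j=0$, then $\Theta(B_j^{-1}x)$ is a strictly increasing function of $x_3/|x|$. The component $\bk_3$ has zero integral and changes sign once, from positive to negative, as $x_3/|x|$ grows. Hence $\mathbf I'(h,0)=0$ and $\mathbf I_3(h,0)<0$ for all $h$. On the compact set \eqref{box} this gives
\[
|\mathbf I'|\le C|\bb_j|,\qquad \mathbf I_3\le-c+C|\bb_j| .
\]
The errors in \eqref{rec} are negligible, since
\[
T\sum_{j<n}(\eta_j+l_j^2)\le CT\big(nT+1+n^{1/5}\big)\to0,\qquad \int_0^T|\bA_0|\,dt\to0 .
\]
Let $b(t)=\max_{j\le n}|\bb_j(t)|$. Summing \eqref{rec} over $j$ and integrating in time, we find
\[
b(t)\le o(1)+CS_n\int_0^tb\,d\tau,\qquad h_n(t)\ge cS_nt-CS_n\int_0^tb\,d\tau-o(1).
\]
As $S_nT=\Lambda$, Gronwall's lemma gives $b=o(1)$. Together with \eqref{hj}, this shows that $t^*=T$ for large $n$. But then $h_n(T)\ge c\Lambda-o(1)$, which contradicts \eqref{box} if $c\Lambda>2M_1+1$. \qed

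\section*{Appendix}
We have used the following known results.

\medskip\noindent
(A1) \emph{Strong solutions} \cite[Theorem 1.1]{PZ}, with both exponents equal to $m\ge6$. Let $0\le R_0,Q_0\in W^1_m$ with $\inf(R_0+Q_0)>0$, and let $u_0\in B^{2-2/m}_{m,m}$ vanish on $\de\Omega$. Then \eqref{S} has a unique solution with $u\in W^1_m(L_m)\cap L_m(W^2_m)$ and $R\circ X,\,Q\circ X\in W^1_m(W^1_m)$. Its time of existence is bounded below in terms of these norms of the data and of $\inf(R_0+Q_0)$. We call $m$ its exponent. For such a solution $\nabla u$ is bounded and $R,Q\in C([0,T];W^1_m)$.

\medskip\noindent
(A2) \emph{The Lam\'e system} \cite{ADN}. For $1<r<\infty$ we have $\|L^{-1}f\|_{W^2_r}\le C\|f\|_r$ and $\|\CW f\|_{W^1_r}\le C\|f\|_r$, together with the corresponding local estimates. If $\Omega$ is smooth, then $\|\nabla\CW f\|_{BMO}\le C\|f\|_\infty$ \cite{Ac,SWZ}. Hence $\CW f$ is log-Lipschitz with constant $C\|f\|_\infty$.

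\medskip\noindent
(A3) \emph{Maximal regularity} \cite{DHP}. Let $\vr$ be positive and H\"older continuous on $[0,T]\times\overline\Omega$, with $T\le2$, and let $2\le s,m<\infty$. If $\vr v_t-Lv=f$ and $v|_{\de\Omega}=0$, then
\[
\|v_t\|_{L_s(L_m)}+\|v\|_{L_s(W^2_m)}\le C\big(\|f\|_{L_s(L_m)}+\|v(0)\|_{B^{2-2/s}_{m,s}}\big).
\]
The constant is uniform when $\vr$ and $1/\vr$ stay in a bounded set of a H\"older space.

\medskip\noindent
(A4) \emph{Flows} \cite{AC,DL}. Let $u\in L_2(H^1_0)$ satisfy $|u(t,x)-u(t,y)|\le\phi(t)\ell(|x-y|)$ with $\phi\in L_1$. Its flow consists of homeomorphisms $X(t)$ of $\overline\Omega$. These and their inverses are H\"older continuous, with constants depending only on $\int\phi$. Every bounded nonnegative solution $\rho$ of the continuity equation is the push-forward of $\rho_0\,dy$ by $X(t)$. If $\inf\rho>0$, then $\log\rho(t,X)=\log\rho_0-\int_0^t(\Div u)\circ X\,d\tau$ almost everywhere.

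\medskip\noindent
(A5) \emph{Two tools.} The Bogovskii operator $\mathcal B$ maps $L_2$ functions of zero mean boundedly into $H^1_0$. It satisfies $\Div\mathcal Bf=f$, and $\|\mathcal B\Div G\|_2\le C\|G\|_2$ for $G\in H^1_0$ \cite[Section 3.3]{NS}. For $g\in W^1_r$, $1<r<\infty$, there is $g^*$ with $\|g^*\|_r\le C\|g\|_{W^1_r}$ such that $|g(x)-g(y)|\le|x-y|(g^*(x)+g^*(y))$ for $x,y$ outside a null set \cite{Ha}.

\end{document}
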